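\documentclass[12pt]{iopart}
\usepackage{iopams}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title[The OU$^2$ process beyond the power law]{The OU$^2$ process beyond the power law: Complete tail expansion and exact escape prefactor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The OU$^2$ process describes a Brownian particle in a harmonic trap whose stiffness is itself an Ornstein-Uhlenbeck (OU) process. Its steady state is heavy-tailed with a known exponent, but the stationary density has been obtained only for white stiffness noise. We derive the asymptotic expansion of this density to all orders, for all values of the parameters. The expansion contains an infinite ladder of exponents that is absent in the white noise limit, and we prove that all of them occur for generic parameters. The leading correction to the power law changes its exponent at an explicit value of the stiffness correlation time. We then show that the first-passage time to a distant target is asymptotically exponential. The product of its mean with the stationary probability of lying beyond the target converges to a constant, which we calculate in closed form. The conjectured Fr\'echet law for the running maximum follows, together with its normalisation. No separation of timescales is assumed.
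\end{abstract}

\section{Introduction}
\label{sec:intro}

A colloid in an ideal optical trap is well described by the Ornstein-Uhlenbeck (OU) process \cite{Uhlenbeck1930}, and large displacements are then suppressed by a Gaussian factor. Noise in the strength of the trap changes this picture. The simplest model with a finite noise correlation time is the OU$^2$ process \cite{Alston2022,Cocconi2024},
\begin{equation}\label{eq:model}
\dot x=-[\bar k+k(t)]\,x+\sqrt{2D_x}\,\eta_x(t),\qquad
\dot k=-\mu k+\sqrt{2D_k}\,\eta_k(t),
\end{equation}
where $\eta_x,\eta_k$ are independent unit white noises and $\bar k,\mu,D_x,D_k>0$. The total stiffness is occasionally negative, and during such episodes the particle moves away from the origin exponentially fast.

Cocconi, Alston, Romano and Bertrand \cite{Cocconi2024} determined which even moments of the stationary density $P(x)$ are finite, and inferred that
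\begin{equation}\label{eq:alpha}
P(x)\propto |x|^{-1-\alpha}\quad\text{at large }|x|,\qquad \alpha=\frac{\bar k\mu^2}{D_k}.
\end{equation}
They solved the white noise limit, conjectured that the running maximum obeys a Fr\'echet law, and simulated first-passage times, whose analytical treatment they left open. Gupta and Klapp \cite{Gupta2025} have since computed transient moments, the mean work and heat, and the quenched limit. Several other lines of work bear on these questions.

Firstly, Eq.~\eqref{eq:model} is also used to model turbulent signals with stochastic damping \cite{Gershgorin2010}. In that setting Majda and Tong \cite{Majda2018} proved exponential ergodicity and identified the order at which the moments diverge.

Secondly, the model is a relative of random difference equations. For these, the leading power law is given by the Kesten-Goldie theorem \cite{Kesten1973,Goldie1991}, which has been extended to coefficients driven by a finite Markov chain \cite{deSaporta2005,Alsmeyer2026}. Fr\'echet limits are known for independent coefficients \cite{deHaan1989}. Complete expansions are available for exponential functionals of certain L\'evy processes \cite{Kuznetsov2012}. They rest on a recursion for the moments \cite{Carmona1997}, which also has a matrix form \cite{Alili2018}. We follow the same strategy with an operator-valued recursion.

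Finally, far from the origin $\ln|x|$ is an integrated OU process with drift. Boundary problems for that process have been solved by half-range expansions in kinetic theory, in the theory of coloured noise and in queueing theory \cite{Marshall1985,Hagan1989,Knessl1991,Klosek1998}. A square-root spectrum, infinite products over it and the constant $\zeta(1/2)$ are familiar from those works. All three reappear below, although the trapped particle meets no wall and is subject to thermal noise.

Our first result replaces Eq.~\eqref{eq:alpha} by the complete asymptotic expansion
\begin{equation}\label{eq:main1}
P(x)\sim\sum_{n,j\ge0}A_{n,j}\,|x|^{-1-\alpha_n-2j},\qquad
\alpha_n=\frac{\alpha}{2}+\sqrt{\frac{\alpha^2}{4}+\frac{n\mu^3}{D_k}},
\end{equation}
in which logarithms may appear when two exponents coincide. The white noise solution has only the terms with $n=0$. We prove that, for each value of $D_k/\mu^3$ and all but countably many $\alpha$, every $A_{n,0}$ is nonzero. We also determine the leading correction to the power law, which undergoes a transition at $\mu=2\bar k+4D_k/\mu^2$.

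Our second result concerns the time $\tau_a=\inf\{t\ge0:x(t)\ge a\}$. Let $b=\bar k\sqrt{\mu/D_k}$ be the ratio of the mean stiffness to its standard deviation, and let $\bar P(a)=\int_a^\infty P(x)\,dx$. Then $\tau_a/\langle\tau_a\rangle$ becomes exponentially distributed as $a\to\infty$, and
\begin{equation}\label{eq:main2}
\lim_{a\to\infty}\langle\tau_a\rangle\,\bar P(a)=\frac{\sqrt{2\pi}}{\mu\, b\,\kappa(b)},
\end{equation}
where
\begin{equation}\label{eq:kappa}
\kappa(b)=\exp\left[-\int_0^\infty\frac{dt}{t}\,\erfc\Big(\frac{b\sqrt t}{2}\Big)\chi(t)\right],\qquad
\chi(t)=\frac12\coth\frac t2-\frac1t .
\end{equation}
Both results hold for all parameters, including $\alpha\le1$, where even $\langle|x|\rangle$ is infinite. The amplitudes $A_{n,j}$ are expressed through moments of a single functional of the stiffness. We obtain them in closed form only in special cases.

Section \ref{sec:prop} introduces the steady state and a tilted propagator for the stiffness. In Section \ref{sec:moments} we continue the positional moments to complex order, and in Section \ref{sec:tail} we deduce Eq.~\eqref{eq:main1}. Section \ref{sec:fpt} establishes the limit laws for passage times and maxima up to one constant, which is evaluated in Section \ref{sec:prefactor}. Technical estimates are collected in the appendices.

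\section{Steady state and tilted propagator}
\label{sec:prop}

\subsection{Rescaled dynamics}

We measure time in units of $1/\mu$ and length in units of $\sqrt{D_x/\mu}$. With $v=-k\sqrt{\mu/D_k}$ and $g=\sqrt{D_k/\mu^3}$, Eq.~\eqref{eq:model} becomes
\begin{equation}\label{eq:scaled}
dx_t=g(v_t-b)x_t\,dt+\sqrt2\,dW^x_t,\qquad dv_t=-v_t\,dt+\sqrt2\,dW^v_t,
\end{equation}
and $\alpha=b/g$. The stationary density of $v$ is the standard Gaussian $\varphi(v)$. We write $\langle\cdot\rangle_v$ for averages given $v_0=v$. The norm of $L^2=L^2(\varphi\,dv)$ is $\|\cdot\|$, and $(f_1,f_2)=\int f_1f_2\,\varphi\,dv$, without complex conjugation. The symbol $\simeq$ means that a ratio tends to one, and $C,c$ are positive constants that may change from line to line.

The solution of Eq.~\eqref{eq:scaled} is
\begin{equation}\label{eq:solution}
x_t=e^{Y_t}x_0+\xi_t,\qquad Y_t=g\int_0^t(v_r-b)\,dr,\qquad \xi_t=\sqrt2\int_0^te^{Y_t-Y_r}dW^x_r .
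\end{equation}
Since $Y_t/t\to-gb<0$, the dynamics can be started in the infinite past. This gives the steady state, which is unique (\ref{app:estimates}). Given the stiffness history, $x_0$ is then a centred Gaussian. Reversibility of $v_t$ gives the stationary conditional density
\begin{equation}\label{eq:mixture}
P(x|v)=\left\langle\frac{e^{-x^2/4I}}{\sqrt{4\pi I}}\right\rangle_v,\qquad I=\int_0^\infty e^{2Y_t}\,dt .
\end{equation}

\subsection{Spectral decomposition}

Define $T^s_tf(v)=\langle e^{sY_t}f(v_t)\rangle_v$ and $\Lambda(s)=g^2s(s-\alpha)$. For real $s$,
\begin{equation}\label{eq:girsanov}
\exp[sY_t+gs(v_t-v_0)-\Lambda(s)t]=\exp[\sqrt2\,gsW^v_t-g^2s^2t]
\end{equation}
is the Girsanov weight that moves the centre of the OU process from $0$ to $2gs$. Hence $T_t^s$ is self-adjoint on $L^2$, with
\begin{equation}\label{eq:spectral}
T^s_t=\sum_{n\ge0}e^{[\Lambda(s)-n]t}\,\psi^s_n\,(\psi_n^s,\cdot),\qquad
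\psi^s_n(v)=e^{gsv-g^2s^2}\,\frac{{\rm He}_n(v-2gs)}{\sqrt{n!}} .
\end{equation}
Here ${\rm He}_n$ are the monic Hermite polynomials, and the $\psi_n^s$ form an orthonormal basis. A Gaussian integration gives the overlap
\begin{equation}\label{eq:overlap}
(\psi^s_n,e^{\theta v})=e^{(gs+\theta)^2/2-g^2s^2}\,\frac{(\theta-gs)^n}{\sqrt{n!}} .
\end{equation}

Now let $s=s_1+is_2$ be complex. Given $v_0$ and $v_t$, the variable $Y_t$ is Gaussian with variance $2g^2[t-2\tanh(t/2)]$, whatever the endpoints. The modulus of the kernel of $T^s_t$ is therefore the kernel of $T_t^{s_1}$ times $\exp\{-g^2s_2^2[t-2\tanh(t/2)]\}$. This yields the bound (cf.\ Ref.~\cite{Viola2017})
\begin{equation}\label{eq:normbound}
\|T^s_t\|\le\exp\left\{\Lambda(s_1)t-g^2s_2^2\,[t-2\tanh(t/2)]\right\}.
\end{equation}
In particular, $T_t^s$ is a bounded operator that is entire in $s$.

For $s$ in a compact set, the generating function
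\[
\sum_{n\ge0}\frac{z^n}{\sqrt{n!}}\,\psi_n^s(v)=\exp\left[(gs+z)v-g^2s^2-2gsz-z^2/2\right]
\]
has norm at most $Ce^{|z|^2/2+C|z|}$. Cauchy's estimate on the circle $|z|=\sqrt n$ gives $\|\psi^s_n\|\le Ce^{C\sqrt n}$. For $t>0$ the series in Eq.~\eqref{eq:spectral} thus converges locally uniformly in $s$, and it represents $T^s_t$ for all complex $s$.

\subsection{Resolvent}

By the last estimate, the operator
\begin{equation}\label{eq:resolvent}
R_s=\int_0^1T^s_t\,dt+\sum_{n\ge0}\frac{e^{\Lambda(s)-n}}{n-\Lambda(s)}\,\psi^s_n\,(\psi^s_n,\cdot)
\end{equation}
is meromorphic in the whole $s$ plane. It equals $\int_0^\infty T_t^s\,dt$ whenever $\re\Lambda(s)<0$. Its poles are simple and solve $\Lambda(s)=n$. Those with $\re s>0$ are exactly the numbers $\alpha_n$ of Eq.~\eqref{eq:main1}, with $\alpha_0=\alpha$. Since $\re\Lambda(s)=\Lambda(s_1)-g^2s_2^2$, Eq.~\eqref{eq:normbound} also shows that $\|R_s\|$ stays bounded as $|s_2|\to\infty$ in any vertical strip.

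\section{Positional moments of complex order}
\label{sec:moments}

For $\re s>-1$, Eq.~\eqref{eq:mixture} gives the conditional moments, whenever they exist, as
\begin{equation}\label{eq:mellin}
\int|x|^sP(x|v)\,dx=m_sJ_s(v),\qquad m_s=\frac{2^s}{\sqrt\pi}\,\Gamma\Big(\frac{s+1}2\Big),\qquad J_s(v)=\langle I^{s/2}\rangle_v .
\end{equation}
Jensen's inequality gives $I\ge\int_0^1e^{2Y_t}dt\ge\exp(2\int_0^1Y_t\,dt)$. All negative moments of $I$ are therefore finite, and $J_s\in L^2$ for real $s\le0$.

For $\re s>0$, differentiating $(\int_t^\infty e^{2Y_r}dr)^{s/2}$ with respect to $t$ shows that
\[
I^{s/2}=\frac s2\int_0^\infty dt\;e^{sY_t}\left(\int_t^\infty e^{2(Y_r-Y_t)}dr\right)^{s/2-1}.
\]
Averaging and using the Markov property at time $t$, we obtain
\begin{equation}\label{eq:recursion}
J_s=\frac s2\,R_s\,J_{s-2},\qquad 0<\re s<\alpha .
\end{equation}
For real $s$ the integrands are positive, so the exchange of integrals is legitimate. Since $R_s$ is bounded for $0<s<\alpha$, induction shows that $J_s\in L^2$ for every real $s<\alpha$. The bound $|J_s|\le J_{\re s}$ then justifies Eq.~\eqref{eq:recursion} for complex $s$. It also shows that $J_s$ is an $L^2$-valued holomorphic function on $\re s<\alpha$, bounded in closed vertical strips.

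The right-hand side of Eq.~\eqref{eq:recursion} is meromorphic for $0<\re s<\alpha+2$. Iterating, we continue $J_s$ to a meromorphic function on the whole plane, with two properties.
\begin{itemize}
\item[(i)] Its poles lie in the locally finite set $\mathcal E=\{\alpha_n+2j:\ n,j\ge0\}$. The order of the pole at $\beta$ is at most the number $d_\beta$ of pairs $(n,j)$ with $\alpha_n+2j=\beta$.
\item[(ii)] In every vertical strip, $\|J_s\|$ grows at most polynomially as $|\im s|\to\infty$.
\end{itemize}

\section{Tail expansion to all orders}
\label{sec:tail}

\subsection{Mellin inversion}

The factor $m_s$ decays exponentially as $|\im s|\to\infty$, and $P(x|v)$ is even in $x$. We may therefore invert Eq.~\eqref{eq:mellin},
\[
P(x|v)=\frac1{4\pi i}\int_{\re s=0}m_sJ_s(v)\,|x|^{-1-s}\,ds .
\]
By property (ii), this $L^2$-valued integral can be moved to any line $\re s=M>0$ with $M\notin\mathcal E$. For almost every $v$ and all $x\ne0$, this gives
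\begin{equation}\label{eq:conditional}
\Big|P(x|v)+\frac12\sum_{\beta\in\mathcal E,\ \beta<M}\ \Res_{s=\beta}\ m_sJ_s(v)|x|^{-1-s}\Big|\le w_M(v)\,|x|^{-1-M},
\end{equation}
where $w_M=(4\pi)^{-1}\int_{\re s=M}|m_sJ_s|\,|ds|$ belongs to $L^2$. Averaging over $v$, we arrive at
\begin{equation}\label{eq:expansion}
P(x)=\sum_{\beta\in\mathcal E,\ \beta<M}|x|^{-1-\beta}\,Q_\beta(\ln|x|)+O(|x|^{-1-M}),
\end{equation}
where $Q_\beta$ is a polynomial of degree less than $d_\beta$. This is the precise meaning of Eq.~\eqref{eq:main1}.

\subsection{Amplitudes}

Suppose that $\beta=\alpha_n+2j$ has $d_\beta=1$, so that $Q_\beta$ is a constant $A_{n,j}$. We evaluate the residue with Eqs.~\eqref{eq:resolvent} and \eqref{eq:recursion} and the relation $m_s=2(s-1)m_{s-2}$, finding
\begin{align}
A_{n,j}&=B_n\,\frac{\Gamma(\alpha_n+2j+1)}{\Gamma(\alpha_n+1)}\,\big(1,\,R_{\alpha_n+2j}\cdots R_{\alpha_n+2}\,\psi_n^{\alpha_n}\big),\label{eq:Anj}\\
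B_n&=\frac{\alpha_n\,m_{\alpha_n}}{4g^2(2\alpha_n-\alpha)}\,\big(\psi_n^{\alpha_n},J_{\alpha_n-2}\big).\label{eq:Bn}
\end{align}
The product of resolvents is empty for $j=0$. All amplitudes with a given $n$ are thus fixed by one number. We abbreviate $A_n=A_{n,0}$. By Eq.~\eqref{eq:overlap} with $\theta=0$,
\begin{equation}\label{eq:sign}
A_n\ \text{is a positive multiple of}\ (-1)^n\big(\psi_n^{\alpha_n},J_{\alpha_n-2}\big).
\end{equation}

The leading exponent always has $d_\alpha=1$, and
\begin{equation}\label{eq:A0}
A_0=\frac{m_\alpha}{4g^2}\,e^{-3b^2/2}\,\big\langle e^{bv_0}I^{\alpha/2-1}\big\rangle>0 .
\end{equation}
For $\alpha=2$ this is $A_0=2e^{-b^2}/b^2$. Integrating Eq.~\eqref{eq:conditional} with $M=\alpha+\nu$ and $\nu>0$ small gives an estimate that we need in Section \ref{sec:fpt}. For some $w\in L^2$ and all $u>0$,
\begin{equation}\label{eq:tailbound}
\Big|u^\alpha\Pr(x>u\,|\,v)-\frac{A_0}{\alpha}\,e^{bv-b^2/2}\Big|\le w(v)\,u^{-\nu},\qquad \Pr(|x|>u\,|\,v)\le w(v)\,u^{-\alpha}.
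\end{equation}
The second bound follows from the first for $u\ge1$, after enlarging $w$, and is trivial for $u<1$ if $w\ge1$.

\subsection{All exponents $\alpha_n$ are generically present}

We now show that the ladder $\alpha_n$ is not an artefact of the method. For a fixed realisation of $W^v$, the dependence of $I$ on the initial value $v$ is explicit,
\begin{equation}\label{eq:Iv}
I(v)=\int_0^\infty e^{2gv(1-e^{-t})}\,e^{2Y^0_t}\,dt,
\end{equation}
where $Y^0$ corresponds to $v_0=0$.

Fix $g$ and $n$. As $b\to\infty$ we have $\alpha_n\to\infty$ and $\alpha_n-\alpha\to0$. There is therefore a value $b_*$ at which $\alpha_n$ is an even integer smaller than $\alpha+2$. At $b_*$ the function $J_{\alpha_n-2}$ is a finite integer moment of $I(v)$. By Eq.~\eqref{eq:Iv}, it is a positive mixture of exponentials $e^{\theta v}$ with $0\le\theta\le g(\alpha_n-2)$. By Eq.~\eqref{eq:overlap}, each of these has an overlap of sign $(-1)^n$ with $\psi_n^{\alpha_n}$. Hence $A_n>0$ at $b_*$.

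In \ref{app:analytic} we prove that $(\psi_n^{\alpha_n},J_{\alpha_n-2})$ is a meromorphic function of $b$ near $(0,\infty)$, regular at $b_*$. As it does not vanish at $b_*$, its zeros are isolated. Moreover, $\alpha_n-\alpha_{n'}$ is strictly decreasing in $b$ for $n>n'$, so exponents coincide for only countably many $b$. We conclude that, \emph{for every $g$ and all $b$ outside a countable set, the expansion contains no logarithms and $A_n\ne0$ for every $n$}.

\subsection{A transition in the leading correction}

The second smallest element of $\mathcal E$ is either $\alpha+2$ or $\alpha_1$. Since $\Lambda(\alpha_1)=1$, the choice is decided by
\begin{equation}
\lambda=\Lambda(\alpha+2)=2g^2(\alpha+2)=\frac2\mu\Big(\bar k+\frac{2D_k}{\mu^2}\Big).
\end{equation}

\paragraph{Fast stiffness, $\lambda<1$ ---}
Here $\alpha+2<\alpha_1$. Equation~\eqref{eq:overlap} gives the Poisson weights
\begin{equation}\label{eq:poisson}
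\frac{(1,\psi_n^{\alpha+2})\,(\psi_n^{\alpha+2},\psi_0^\alpha)}{(1,\psi_0^\alpha)}=e^{-\lambda}\frac{\lambda^n}{n!}.
\end{equation}
Expanding $R_{\alpha+2}$ in its eigenbasis in Eq.~\eqref{eq:Anj}, we find
\[
\frac{A_{0,1}}{A_0}=(\alpha+1)(\alpha+2)\,e^{-\lambda}\,\Sigma(\lambda),\qquad \Sigma(\lambda)=\sum_{n\ge0}\frac{\lambda^n}{n!\,(n-\lambda)} .
\]

\paragraph{Critical point, $\lambda=1$ ---}
Both $R_s$ and $J_{s-2}$ now have a pole at $s=\alpha+2$. The resulting double pole comes from the term $n=1$ of Eq.~\eqref{eq:poisson}. In its residue, the factor $1/(1-\lambda)$ is replaced by $\ln|x|/\Lambda'(\alpha+2)$, up to terms independent of $x$.

\paragraph{Slow stiffness, $\lambda>1$ ---}
Let $s=\alpha_1<\alpha+2$, so that $J_{s-2}$ is a finite moment. By Eq.~\eqref{eq:Iv}, $I(v)$ increases with $v$ and $e^{-2gv}I(v)$ decreases. It follows that $e^{-gsv}I(v)^{s/2-1}$ is strictly decreasing. This is immediate for $s\le2$, and for $s>2$ one writes it as $e^{-2gv}[e^{-2gv}I(v)]^{s/2-1}$. Therefore
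\[
(\psi^s_1,J_{s-2})=e^{g^2s^2}\int(v-2gs)\,\big[e^{-gsv}J_{s-2}(v)\big]\,\varphi(v-2gs)\,dv<0,
\]
and $A_1>0$ by Eq.~\eqref{eq:sign}.

\paragraph{}
Collecting the three cases,
\begin{equation}\label{eq:transition}
\frac{P(x)}{A_0|x|^{-1-\alpha}}-1=
\begin{cases}
\big[(\alpha+1)(\alpha+2)\,e^{-\lambda}\Sigma(\lambda)+o(1)\big]\,x^{-2}, & \lambda<1,\\[1ex]
\Big[\dfrac{(\alpha+1)(\alpha+2)}{e\,g^2(\alpha+4)}+o(1)\Big]\,x^{-2}\ln|x|, & \lambda=1,\\[2ex]
\big[A_1/A_0+o(1)\big]\,|x|^{-(\alpha_1-\alpha)}, & \lambda>1.
\end{cases}
\end{equation}
On $(0,1)$ the function $\Sigma$ increases from $-\infty$ to $+\infty$, and its only zero $\lambda_*$ lies between $0.60$ and $0.61$. The density approaches its power law from below for $\lambda<\lambda_*$ and from above for all $\lambda>\lambda_*$.

As a check, for $\lambda\to0$ the first line reduces to $-(\alpha+1)/(2g^2x^2)$. This matches the white noise density $P\propto(1+g^2x^2)^{-(\alpha+1)/2}$ of Ref.~\cite{Cocconi2024}. In the opposite regime $b\gg1$ we have $\alpha_1-\alpha\simeq\mu/\bar k$, so the correction can decay arbitrarily slowly.

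\section{First-passage times and statistics of maxima}
\label{sec:fpt}

We turn the static estimate \eqref{eq:tailbound} into a dynamical one with the double-sum and blocking methods of extreme value theory \cite{Pickands1969,Leadbetter1983}. The process is stationary unless stated otherwise. Let $G_j$ and $\Xi_j$ be the maxima of $e^{Y_t}$ and $|\xi_t|$ over $j\le t\le j+1$. As shown in \ref{app:estimates}, they have moments of all orders, and
\begin{equation}\label{eq:GXi}
\langle G_j^p\rangle\le Ce^{\Lambda(p)j}\quad(0<p<\alpha),\qquad \langle\Xi_j^p\rangle\le C\quad(0<p<\alpha/2).
\end{equation}
We also show there that events $E,E'$ separated by a time $L$ satisfy
\begin{equation}\label{eq:mixing}
|\Pr(E\cap E')-\Pr(E)\Pr(E')|\le Ce^{-cL}.
\end{equation}
We repeatedly use that, given $v_0$, the position $x_0$ is independent of $(Y_t,\xi_t)_{t\ge0}$.

\subsection{Crossing within a fixed time}

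Fix $S>0$ and put $G=\max_{t\le S}e^{Y_t}$. We apply Eq.~\eqref{eq:tailbound} with $u=a/G$. Since $\langle w(v_0)G^{\alpha+\nu}\rangle$ is finite, this gives $\Pr(Gx_0>a)\simeq H(S)\bar P(a)$, where $\bar P(a)\simeq A_0a^{-\alpha}/\alpha$ and
\begin{equation}\label{eq:HS}
H(S)=\Big\langle e^{bv_0-b^2/2}\,\max_{t\le S}e^{\alpha Y_t}\Big\rangle .
\end{equation}
For $0<\epsilon<1$, the thermal term $\max_{t\le S}|\xi_t|$ exceeds $\epsilon a$ with probability $o(a^{-\alpha})$. If it does not, then $Gx_0>(1+\epsilon)a$ implies $\tau_a\le S$, which in turn implies $Gx_0\ge(1-\epsilon)a$. Letting $\epsilon\to0$,
\begin{equation}\label{eq:window}
\Pr(\tau_a\le S)\simeq H(S)\,\bar P(a),\qquad a\to\infty .
\end{equation}

\subsection{Repeated crossings}

Let $E_j$ be the event that $|x_t|\ge a$ for some $t\in[j,j+1]$. By Eq.~\eqref{eq:window} and symmetry, $\Pr(E_j)\le Ca^{-\alpha}$. On $E_0\cap E_j$, at least one of the following holds:
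\[
\Xi_0\ge\frac a2,\qquad \min(G_0,G_j)\,|x_0|\ge\frac a2,\qquad \min(G_0|x_0|,\Xi_j)\ge\frac a2 .
\]
Set $p=\alpha/10$. Markov's inequality and Eq.~\eqref{eq:tailbound} give
\begin{align}
\Pr(E_0\cap E_j)&\le Ca^{-\alpha-p}+Ca^{-\alpha}\langle w(v_0)G_0^{\alpha-p}G_j^p\rangle+Ca^{-\alpha-p}\langle w(v_0)G_0^\alpha\,\Xi_j^p\rangle\nonumber\\
&\le Ca^{-\alpha}\left(e^{-cj}+a^{-p}\right).\label{eq:pair}
\end{align}
The second line uses H\"older's inequality with exponents $2,4,4$, and Eq.~\eqref{eq:GXi} at order $4p<\alpha/2$.

Now let $r=\lfloor a^{p/2}\rfloor$ and divide $[0,r]$ into windows of integer length $S$. The union bound gives $\Pr(\tau_a\le r)\le\lceil r/S\rceil\Pr(\tau_a\le S)$. Conversely, at most $jr/S$ pairs of unit intervals lie in different windows and have indices that differ by $j$. Bonferroni's inequality and Eq.~\eqref{eq:pair} therefore give
\[
\Pr(\tau_a\le r)\ge\lfloor r/S\rfloor\Pr(\tau_a\le S)-Ca^{-\alpha}\Big(\frac rS\sum_{j\ge1}je^{-cj}+r^2a^{-p}\Big).
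\]
As $a\to\infty$, all limit points of $\Pr(\tau_a\le r)/[r\bar P(a)]$ thus lie between $[H(S)-C]/S$ and $H(S)/S$, with $C$ independent of $S$. Since $S$ is arbitrary and $H$ is increasing, there is a constant $\mathcal H$ such that
\begin{equation}\label{eq:rate}
\lim_{a\to\infty}\frac{\Pr(\tau_a\le r)}{r\,\bar P(a)}=\mathcal H,\qquad H(S)=\mathcal HS+O(1).
\end{equation}
This is a generalised Pickands constant, of the kind studied in Ref.~\cite{Debicki2002}. Using only the second relation, we show in Section \ref{sec:prefactor} that $\mathcal H=b\,\kappa(b)/\sqrt{2\pi}>0$.

\subsection{Limit laws}

Let $\bar\tau_a=1/[\mathcal H\bar P(a)]$ and fix $u>0$. We fill $[0,u\bar\tau_a]$ with $N\simeq u\bar\tau_a/r$ blocks of length $r$, separated by gaps of length $\lceil\sqrt r\rceil$. The gaps and the last incomplete block contain a crossing with probability at most $C(N\sqrt r+r)a^{-\alpha}\to0$. By Eq.~\eqref{eq:mixing}, treating the blocks as independent causes an error of at most $CNe^{-c\sqrt r}\to0$. Equation~\eqref{eq:rate} then gives
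\begin{equation}\label{eq:exponential}
\lim_{a\to\infty}\Pr(\tau_a>u\bar\tau_a)=\lim_{a\to\infty}\,[1-\Pr(\tau_a\le r)]^N=e^{-u}.
\end{equation}

The same limit holds if $x_0$ is fixed and $v_0$ is either fixed or drawn from $\varphi$. Indeed, $\Pr(\tau_a\le L)\to0$ for fixed $L$, and the law at time $L$ is within $Ce^{-cL}$ of the steady state in total variation (\ref{app:estimates}).

To control the moments, take $j$ blocks of length $\bar\tau_a$, each preceded by a gap of length $j\bar\tau_a$. For large $a$, a stationary block is free of crossings with probability at most $1/2$. For any of the initial conditions above, we obtain
\[
\Pr[\tau_a>j(j+1)\bar\tau_a]\le2^{-j}+Cje^{-cj},
\]
uniformly in large $a$. All powers of $\tau_a/\bar\tau_a$ are thus uniformly integrable, and
\begin{equation}\label{eq:mfpt}
\langle\tau_a^n\rangle\simeq n!\,\bar\tau_a^n\simeq n!\left(\frac{\alpha\,a^\alpha}{\mathcal HA_0}\right)^n,\qquad n=1,2,\dots
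\end{equation}
Restoring the time unit, the case $n=1$ is Eq.~\eqref{eq:main2}.

Finally, the running maximum $X(t)=\max_{t'\le t}x_{t'}$ is less than $a$ exactly when $\tau_a>t$. Equation~\eqref{eq:exponential} therefore gives
\begin{equation}\label{eq:frechet}
\lim_{t\to\infty}\Pr\Big[X(t)<z\,\big(\mathcal HA_0t/\alpha\big)^{1/\alpha}\Big]=\exp(-z^{-\alpha}),\qquad z>0 .
\end{equation}
This proves the conjecture of Ref.~\cite{Cocconi2024} and fixes its normalisation.

\section{Exact escape prefactor}
\label{sec:prefactor}

It remains to compute $\mathcal H$. Put $y_t=\int_0^t(v_r-b)\,dr$, so that $\alpha Y_t=by_t$. By Eq.~\eqref{eq:HS}, $H(S)=\langle\max_{t\le S}e^{by_t}\rangle'$, where the prime means that $v_0$ has density $\varphi(v-b)$. In particular, $\mathcal H$ depends on $b$ alone.

\subsection{Reduction to a L\'evy process}

The process $y_t$ is monotone between visits of $v_t$ to the level $b$. Following a standard device \cite{Isozaki2000}, we observe it only at these visits. Start from $v_0=b$, let $\varrho_\ell$ be the inverse of the local time $\int_0^t\delta(v_r-b)\,dr$, and set $Z_\ell=y_{\varrho_\ell}$. By the strong Markov property, $(\varrho_\ell,Z_\ell)$ is a L\'evy process.

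For $q>0$ and $0\le\sigma\le b$, define the Green's function
\[
\mathcal G_{vv'}(q,\sigma)=\int_0^\infty dt\,e^{-qt}\,\big\langle e^{\sigma y_t}\delta(v_t-v')\big\rangle_v .
\]
Changing variable to the local time gives $\mathcal G_{bb}=\int_0^\infty d\ell\,\langle e^{-q\varrho_\ell+\sigma Z_\ell}\rangle$. The integrand is exponential in $\ell$, so
\begin{equation}\label{eq:levy}
\big\langle e^{-q\varrho_\ell+\sigma Z_\ell}\big\rangle=e^{-\ell/\mathcal G_{bb}(q,\sigma)} .
\end{equation}

We will use the following symmetry twice. By Eq.~\eqref{eq:girsanov} with $s=\alpha$, weighting a closed path of $v$ by $e^{by_t}$ moves the centre of the OU process to $2b$. The reflection $v\to2b-v$ moves it back to $0$ and fixes the level $b$. Hence $\mathcal G_{bb}(q,b)=\mathcal G_{bb}(q,0)\equiv\mathcal G(q)$. The OU return density at $b$ tends to $\varphi(b)$ at long times and behaves as $(4\pi t)^{-1/2}$ at short times, so
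\begin{equation}\label{eq:Glimits}
\mathcal G(q)\simeq\frac{\varphi(b)}q\quad(q\to0),\qquad \mathcal G(q)\simeq\frac1{2\sqrt q}\quad(q\to\infty).
\end{equation}

Let $S_q$ be an independent exponential time of rate $q$, and let $\bar Z_q=\sup\{Z_\ell:\varrho_\ell<S_q\}$. For a general $v_0$, let $\varrho_*$ be the time of the first visit to $b$. The maximum of $y_t$ on $[0,S_q]$ is attained at $t=0$, at $t=S_q$ or at a visit to $b$. The first two cases contribute at most $2$ to the average of $H(S_q)$, because $\langle e^{by_t}\rangle'=(T_t^\alpha e^{bv-b^2/2},1)=1$. Equation~\eqref{eq:rate} and the Markov property at $\varrho_*$ therefore give
\[
\frac{\mathcal H}{q}=\big\langle e^{-q\varrho_*+by_{\varrho_*}}\big\rangle'\,\big\langle e^{b\bar Z_q}\big\rangle+O(1).
\]
In particular, $\langle e^{b\bar Z_q}\rangle$ is finite. The OU process centred at $2b$ is recurrent, so Eq.~\eqref{eq:girsanov} gives $\langle e^{by_{\varrho_*}}\rangle_v=e^{b(v-b)}$. The first factor thus tends to $e^{b^2/2}$ as $q\to0$.

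Define $\Theta(q)=\ln[\langle e^{b\bar Z_q}\rangle/\mathcal G(q)]$. As $q\to\infty$ we have $\langle e^{b\bar Z_q}\rangle\to1$ by dominated convergence. With Eq.~\eqref{eq:Glimits}, we obtain
\begin{equation}\label{eq:Thetalimits}
\mathcal H=\frac{e^{\Theta(0^+)}}{\sqrt{2\pi}},\qquad \Theta(q)=\ln(2\sqrt q)+o(1)\quad(q\to\infty).
\end{equation}

We now use the Wiener-Hopf factorisation \cite[Section 45]{Sato1999}. It states that the supremum of a L\'evy process $Z$, killed at an independent exponential time, is infinitely divisible, with no drift and with L\'evy measure $\int_0^\infty\ell^{-1}d\ell\,\Pr(Z_\ell\in dz,\ \text{alive at }\ell)$ on $z>0$. The process $Z_\ell$, stopped when $\varrho_\ell$ passes $S_q$, is such a killed process. Hence
\[
\ln\big\langle e^{b\bar Z_q}\big\rangle=\int_0^\infty\frac{d\ell}{\ell}\,\Big\langle e^{-q\varrho_\ell}\big[e^{bZ_\ell}-\min(1,e^{bZ_\ell})\big]\Big\rangle .
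\]
We subtract $\ln\mathcal G=\int_0^\infty\ell^{-1}d\ell\,(e^{-\ell/\mathcal G}-e^{-\ell})$, use Eq.~\eqref{eq:levy} and differentiate, to find
\begin{equation}\label{eq:spitzer}
\Theta'(q)=\int_0^\infty\frac{d\ell}{\ell}\,\Big\langle\varrho_\ell\,e^{-q\varrho_\ell}\min(1,e^{bZ_\ell})\Big\rangle .
\end{equation}

\subsection{Sum over closed stiffness paths}

The right-hand side of Eq.~\eqref{eq:spitzer} can be written as a sum over closed paths, in the spirit of loop measures \cite{LeJan2011}. Define
\[
\mathcal N(dt,dz)=dt\,dz\int dv\,\big\langle\delta(v_t-v)\,\delta(y_t-z)\big\rangle_v .
\]
We split $\mathcal N=\mathcal N_0+\mathcal N_++\mathcal N_-$ according to whether the path touches $b$, stays above it or stays below it. The strong Markov property at $\varrho_*$ and the resolvent identity give
\[
\int e^{-qt+\sigma z}\,d\mathcal N_0=\int dv\,\frac{\mathcal G_{vb}\,\mathcal G_{bv}}{\mathcal G_{bb}}=-\partial_q\ln\mathcal G_{bb}
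=\int_0^\infty\frac{d\ell}\ell\,\big\langle\varrho_\ell\,e^{-q\varrho_\ell+\sigma Z_\ell}\big\rangle ,
\]
where the last step is Eq.~\eqref{eq:levy}. This holds for all $q>0$ and $0<\sigma<b$. By uniqueness of Laplace transforms, Eq.~\eqref{eq:spitzer} becomes $\Theta'(q)=\int e^{-qt}\min(1,e^{bz})\,d\mathcal N_0$. We evaluate the contributions of $\mathcal N$ and $\mathcal N_\pm$ at fixed $t$.

\paragraph{All paths ---}
The trace of Eq.~\eqref{eq:spectral} at $s=\sigma/g$ is $e^{\sigma(\sigma-b)t}/(1-e^{-t})$. Under $\mathcal N$ the variable $z$ is thus Gaussian with mean $-bt$ and variance $2t$, and the total mass is $1/(1-e^{-t})$. The contribution is $\erfc(b\sqrt t/2)/(1-e^{-t})$.

\paragraph{Paths above $b$ ---}
These have $z>0$, so their weight is one. They contribute $\sum_ie^{-\varepsilon_it}$, where $\varepsilon_i$ are the Dirichlet eigenvalues of $-\partial_v^2+v\partial_v$ on $(b,\infty)$.

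\paragraph{Paths below $b$ ---}
These have $z<0$, so their weight is $e^{bz}$. By the reflection symmetry, they also contribute $\sum_ie^{-\varepsilon_it}$.

\paragraph{}
Subtracting the last two contributions from the first and differentiating once more,
\begin{equation}\label{eq:Theta2}
\Theta''(q)=-\int_0^\infty dt\;t\,e^{-qt}\,\frac{\erfc(b\sqrt t/2)}{1-e^{-t}}+2\sum_i\frac1{(q+\varepsilon_i)^2}.
\end{equation}

\subsection{Closed form}

The solution of $f''-vf'=qf$ that is square integrable against $\varphi$ at $+\infty$ is $e^{v^2/4}D_{-q}(v)$, where $D$ is the parabolic cylinder function \cite{NIST}. Its value at $v=b$ is
\[
h(q)=\frac1{\Gamma(q)}\int_0^\infty u^{q-1}e^{-bu-u^2/2}\,du\qquad(q>0).
\]
This extends to an entire function of order one, with $h(0)=1$. By Sturm-Liouville theory its zeros are simple and are exactly the points $-\varepsilon_i$. Hadamard's factorisation theorem then gives $(\ln h)''=-\sum_i(q+\varepsilon_i)^{-2}$.

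For the integral in Eq.~\eqref{eq:Theta2}, let $\omega(q)=b/2+\sqrt{q+b^2/4}$, so that $q=\omega(\omega-b)$. We use the three identities
\begin{gather*}
\frac1{1-e^{-t}}=\chi(t)+\frac12+\frac1t,\qquad \int_0^\infty e^{-qt}\erfc\Big(\frac{b\sqrt t}2\Big)dt=2(\ln\omega)',\\
(2q\ln\omega+b\omega)'=2\ln\omega+1 .
\end{gather*}
They show that $\Theta$ has the same second derivative as
\begin{align}
\tilde\Theta(q)={}&-\int_0^\infty\frac{dt}t\,e^{-qt}\erfc\Big(\frac{b\sqrt t}2\Big)\chi(t)+\ln\omega\nonumber\\
&-\big[2\ln h(q)+2q\ln\omega+b\omega-q-b^2\big].\label{eq:Thetatilde}
\end{align}
As $q\to\infty$, Laplace's method about $u=\omega-b$ and Stirling's formula give
\[
h(q)\simeq2^{-1/2}\,\omega^{-q}\,e^{(q-b\omega+b^2)/2}.
\]
The square bracket in Eq.~\eqref{eq:Thetatilde} therefore tends to $-\ln2$, and $\tilde\Theta(q)=\ln(2\sqrt q)+o(1)$. By Eq.~\eqref{eq:Thetalimits}, the affine function $\Theta-\tilde\Theta$ vanishes at infinity, so $\Theta=\tilde\Theta$. At $q=0$ we have $\omega=b$, and the square bracket is zero. We conclude that
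\begin{equation}\label{eq:H}
\mathcal H=\frac{b\,\kappa(b)}{\sqrt{2\pi}},
\end{equation}
with $\kappa$ given by Eq.~\eqref{eq:kappa}. This completes the derivation of Eqs.~\eqref{eq:main2}, \eqref{eq:mfpt} and \eqref{eq:frechet}.

\subsection{Limiting regimes}

The factor $\kappa$ is a transmission coefficient. By Eq.~\eqref{eq:conditional}, the outward drift flux $\int_b^\infty ga(v-b)P(a|v)\varphi(v)\,dv$ through a distant target is asymptotically $b\bar P(a)/\sqrt{2\pi}$. The escape rate is smaller by the factor $\kappa$, which accounts for repeated crossings. From $0<\chi(t)<t/12$ we obtain $e^{-1/(6b^2)}<\kappa(b)<1$, so these are rare when $b\gg1$.

For small $b$ it is more convenient to use the equivalent form derived in \ref{app:product},
\begin{equation}\label{eq:product}
\mathcal H=b^2\,e^{\zeta(1/2)\,b+b^2/2}\prod_{n\ge1}\frac{\alpha_n}{\alpha_n-\alpha}\,e^{-b/\sqrt n},
\end{equation}
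where $\zeta(1/2)\approx-1.46$ is a value of the Riemann zeta function. This product is of the type met in half-range problems \cite{Marshall1985,Hagan1989,Knessl1991,Klosek1998}, and it runs over the same exponents as the tail expansion. The white noise limit is $\mu\to\infty$ at fixed $\bar k$ and $\alpha$, in which $b=\sqrt{\alpha\bar k/\mu}\to0$. In the original units,
\begin{equation}
\lim_{a\to\infty}\langle\tau_a\rangle\bar P(a)=\frac1{\alpha\bar k}\left[1+|\zeta(1/2)|\sqrt{\frac{\alpha\bar k}\mu}+O(\mu^{-1})\right].
\end{equation}
The first correction is thus proportional to the square root of the correlation time.

For $\alpha=2$ the amplitude $A_0$ is explicit as well, and at any correlation time
\begin{equation}
\langle\tau_a\rangle\simeq\frac{a^2}{D_x}\,\frac{\sqrt{2\pi}\,b\,e^{b^2}}{\kappa(b)} .
\end{equation}

\section{Conclusion}

We have obtained the tail of the OU$^2$ steady state to all orders, Eq.~\eqref{eq:expansion}. The leading exponent depends on the stiffness noise only through $D_k/\mu^2$, and so cannot distinguish coloured from white noise. The higher exponents $\alpha_n$ do depend on the correlation time. They are all present for generic parameters, and $\alpha_1$ controls the leading correction once $\mu<2\bar k+4D_k/\mu^2$, Eq.~\eqref{eq:transition}.

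We have also solved the first-passage problem for distant targets. The passage time is asymptotically exponential, and its rate is the stationary tail probability times the explicit constant of Eq.~\eqref{eq:H}. The same constant normalises the Fr\'echet law, Eq.~\eqref{eq:frechet}.

Some questions remain open. We have no closed form for $A_0$ at general $\alpha$, and we make no claim that the asymptotic series \eqref{eq:main1} converges. Our escape law does not cover targets within the bulk of the distribution. It would also be natural to ask whether the exponents $\alpha_n$ govern the corrections to Eq.~\eqref{eq:mfpt}.

\appendix

\section{Moment and mixing estimates}
\label{app:estimates}

\paragraph{Moments ---}
The maximum of the Gaussian process $|Y_t|$ over a bounded interval has all exponential moments. Hence every $G_j$ has all moments. The same holds for $\Xi_j$, by the Burkholder-Davis-Gundy inequality applied to the integral in $\xi_t=\sqrt2\,e^{Y_t}\int_0^te^{-Y_r}dW^x_r$.

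The function $f(v)=\langle G_0^p\rangle_v$ belongs to $L^2$, so the Markov property gives
\[
\langle G_j^p\rangle=(1,T^p_jf)\le e^{\Lambda(p)j}\|f\|.
\]
Next, $\Xi_j\le\max_{j\le t\le j+1}|x_t|+G_j|x_0|$. By stationarity, the first term has the law of $\max_{t\le1}|x_t|$, which is at most $G_0|x_0|+\Xi_0$. For $2p<\alpha$, both $\langle|x_0|^{2p}\rangle$ and $\sup_j\langle G_j^{2p}\rangle$ are finite. The Cauchy-Schwarz inequality then completes the proof of Eq.~\eqref{eq:GXi}.

\paragraph{Mixing ---}
We use a Lyapunov function of the product type introduced in Ref.~\cite{Majda2018}. Let $\mathcal L$ be the generator of Eq.~\eqref{eq:scaled}, let $p=\min(1,\alpha/2)$, and set
\[
U=U_1+e^{v^2/4},\qquad U_1=(1+x^2)^{p/2}e^{gpv}.
\]
This function has compact sublevel sets. Direct differentiation gives
\[
\mathcal LU\le\Lambda(p)U_1+C(1+|v|)e^{gpv}+\Big(\frac12-\frac{v^2}4\Big)e^{v^2/4}\le\Lambda(p)U+C,
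\]
with $\Lambda(p)<0$. The diffusion is elliptic with smooth coefficients and does not explode. Its transition density is therefore positive and continuous, and compact sets are small.

Under these conditions, Theorem 6.1 of Ref.~\cite{Meyn1993} shows that the steady state is unique and that $U$ has a finite stationary mean. It also shows that the law at time $t$, started from $(x,v)$, is within $CU(x,v)e^{-ct}$ of the steady state in total variation. Averaging this bound over the steady state gives Eq.~\eqref{eq:mixing}. It also covers the other initial conditions of Section \ref{sec:fpt}, under which $U$ has a finite mean.

\section{Analytic dependence on the mean stiffness}
\label{app:analytic}

Fix $g$ and $b_0>0$, and let $\epsilon=\min[1,b_0/(13g)]$. We first show that $J_s$ extends to an $L^2$-valued function that is jointly holomorphic in $s$ and $\gamma=b-b_0$, for $\re s<2\epsilon$ and small $|\gamma|$. With $Y$ and $G_j$ evaluated at $b_0$, define
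\[
I_t^\gamma=\int_0^te^{2Y_r-2g\gamma(1-e^{-r})}\,dr,\qquad \mathcal M_t=e^{-\gamma W^v_t/\sqrt2-\gamma^2t/4}.
\]
For real $\gamma$, the weight $\mathcal M_t$ shifts $v_r$ by $-\gamma(1-e^{-r})$. It thus turns $Y_r-g\gamma(1-e^{-r})$ into the process $Y_r$ with parameter $b_0+\gamma$. Hence, at $b=b_0+\gamma$,
\begin{equation}\label{eq:telescope}
J_s(v)=\big\langle\mathcal M_1(I_1^\gamma)^{s/2}\big\rangle_v+\sum_{j\ge1}\Big\langle\mathcal M_{j+1}\big[(I_{j+1}^\gamma)^{s/2}-(I_j^\gamma)^{s/2}\big]\Big\rangle_v .
\end{equation}

For complex $\gamma$ with $2g|\gamma|\le1$ we have $cI_t^0\le\re I_t^\gamma\le|I_t^\gamma|\le CI_t^0$, so each term is holomorphic. Integrating the time derivative of $(I^\gamma_t)^{s/2}$ gives, locally uniformly in $\re s<2\epsilon$,
\[
\big|(I_{j+1}^\gamma)^{s/2}-(I_j^\gamma)^{s/2}\big|\le C\int_{I_j^0}^{I_{j+1}^0}u^{\re s/2-1}du\le C\,(I_1^0)^{\re s/2-\epsilon}\,G_j^{2\epsilon}.
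\]
All negative moments of $I^0_1$ are finite, and $\langle|\mathcal M_j|^6\rangle\le e^{C|\gamma|^2j}$. Equation~\eqref{eq:GXi} gives $\langle G_j^{12\epsilon}\rangle\le Ce^{-cj}$. By H\"older's inequality, the $j$th term of Eq.~\eqref{eq:telescope} has norm at most $Ce^{(C|\gamma|^2-c)j}$. The series therefore converges locally uniformly for small $|\gamma|$, which proves joint holomorphy.

Now let $K\ge1$ be the least integer with $\alpha_n-2K\le0$ at $b=b_0$. For $b$ near $b_0$, Eq.~\eqref{eq:recursion} expresses $J_{\alpha_n-2}$ as a polynomial in $\alpha_n$ times
\[
R_{\alpha_n-2}\cdots R_{\alpha_n-2K+2}\,J_{\alpha_n-2K}.
\]
The last factor is holomorphic in $b$, as just shown. The operator $T^s_t$ depends on $b$ only through the factor $e^{-gbst}$, and
\[
\Lambda(\alpha_n-2i)=n+4i^2g^2-4ig\sqrt{n+b^2/4}
\]
is not constant in $b$ for integers $i\ge1$. By Eq.~\eqref{eq:resolvent}, each resolvent is thus meromorphic in $b$, and so is $(\psi_n^{\alpha_n},J_{\alpha_n-2})$. If $\alpha_n-2<\alpha$ at $b_0$, all the resolvents are evaluated in $(0,\alpha)$, and there is no pole at $b_0$.

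\section{Product form of the prefactor}
\label{app:product}

The Hurwitz zeta function has the representation \cite{NIST}
\[
\zeta(1/2,z)=\frac1{2\sqrt z}-2\sqrt z+\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}e^{-zt}\chi(t)\,dt .
\]
Differentiating Eq.~\eqref{eq:kappa} and taking $z=b^2/4$, we find
\begin{equation}\label{eq:dkappa}
\frac{d}{db}\ln\frac{\kappa(b)}{b}=b+\zeta\Big(\frac12,1+\frac{b^2}4\Big)=b+\zeta(1/2)+\sum_{n\ge1}\left[\frac1{\sqrt{n+b^2/4}}-\frac1{\sqrt n}\right].
\end{equation}

To fix the constant of integration, we use Binet's formula \cite{NIST},
\[
\int_0^\infty\frac{dt}t\,e^{-zt}\chi(t)=\ln\Gamma(z)-\Big(z-\frac12\Big)\ln z+z-\frac12\ln2\pi .
\]
For $z=b^2\to0$, the right-hand side is $-\ln(\sqrt{2\pi}\,b)+o(1)$. The difference between $-\ln\kappa(b)$ and this integral is
\[
\int_0^\infty\frac{dt}t\,\big[\erfc(\sqrt t/2)-e^{-t}\big]\,\chi(t/b^2).
\]
Since $\chi$ is bounded and tends to $1/2$, this converges as $b\to0$ to half the Mellin transform of the square bracket at $s=0$. That transform is $[\Gamma(1+2s)/\Gamma(1+s)-\Gamma(1+s)]/s$, which vanishes at $s=0$. Hence $\kappa(b)\simeq\sqrt{2\pi}\,b$ as $b\to0$.

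Finally, $\int_0^b(n+u^2/4)^{-1/2}du=\ln[\alpha_n/(\alpha_n-\alpha)]$. Integrating Eq.~\eqref{eq:dkappa} from $0$ to $b$ and using Eq.~\eqref{eq:H} gives Eq.~\eqref{eq:product}.

\end{document}
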